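\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\allowdisplaybreaks
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\bP}{\mathbf P}
\newcommand{\bd}{\boldsymbol\delta}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Uq}[1]{U_q(\widehat{\mathfrak{sl}}_{#1})}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\title{Integrable restricted modules for quantum toroidal $\mathfrak{gl}_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
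In this paper, we classify all irreducible integrable restricted modules for the quantum toroidal algebra of type $\mathfrak{gl}_N$ ($N\ge3$) with complex parameters. No grading and no finiteness of weight spaces is assumed. More precisely, a rational number $d/r$ and an $N$-tuple of Drinfeld polynomials of total degree $m$ determine a module of slope $d/r$ and level $rm$. We prove that every irreducible integrable restricted module is, in exactly one way, a twisted tensor product of such modules with distinct slopes. Thus the irreducible modules of level $\ell$ are parametrized by Newton polygons of width $\ell$ whose edges carry Drinfeld polynomials.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives the complete list of irreducible integrable restricted modules for the quantum toroidal algebra $\E_N$ of type $\mathfrak{gl}_N$.

\subsection{Quantum toroidal algebras}
The algebra $\E_N$ goes back to Ginzburg, Kapranov and Vasserot (\cite{GKV}). It depends on two parameters $q$ and $p$, and it quantizes a central extension of $\mathfrak{sl}_N$ over the quantum torus with parameter $p$ (\cite{VV1}).

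Its representation theory has developed along two lines. In the first, the central element $C$ acts as $1$ and there is a highest weight theory. Miki (\cite{M2}) classified the irreducible integrable highest weight modules by Drinfeld polynomials; see \cite{FJMM1,H,N2,VV2} for constructions and for the category $\mathcal O$. In the second, $C$ acts as $q^\ell$ and the currents act as fields. Such modules are called restricted of level $\ell$, and the basic example is Saito's vertex representation (\cite{S}). Miki's automorphism (\cite{M1}) turns modules of the first kind into modules of the second kind. More general twists by $SL_2(\Z)$ were studied for $\mathfrak{gl}_1$ in \cite{BG}.

\subsection{Restricted modules}
The connection between an affine Lie algebra and vertex algebras has two parts. First, the restricted modules of level $\ell$ are the modules for the universal affine vertex algebra (\cite{FZ}). Second, the integrable ones are the modules for its simple quotient, and all of them are known: by a theorem of Dong, Li and Mason (\cite{DLM}), they are direct sums of integrable highest weight modules.

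The first part was extended to quantum affinizations by Kong (\cite{K}), and to $\E_N$ by Chen, Huang, Kong and Tan (\cite{CHKT}). Working over $\C[[\hbar]]$, the latter authors identify the restricted $\E_N$-modules with the equivariant $\phi$-coordinated quasi modules for a quantum vertex algebra attached to $\widehat{\mathfrak{sl}}_\infty$. This leaves open what these modules are. The classifications that we know of assume a highest weight, a grading or finite-dimensional weight spaces. The closest ones are \cite{M2} for $\E_N$, and \cite{CLTW,R} for its classical limit.

We prove the toroidal counterpart of the second part for irreducible modules. Already at level $2$, twisted highest weight modules are not enough. The answer resembles the slope decomposition of formal difference modules (\cite{PR}): a module splits into factors with distinct rational slopes, and a factor of slope $d/r$ has level divisible by $r$.

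\subsection{The outline of the paper and the main result}
We work over $\C$ rather than $\C[[\hbar]]$. Throughout, $q,p\in\C^\times$ and
\[
N\ge3,\qquad q,\ qp\ \text{and}\ qp^{-1}\ \text{are not roots of unity}.
\]
In Section 2, we recall $\E_N$ and its automorphisms, and collect basic facts on integrable restricted modules.

In Section 3, we show that an irreducible integrable restricted module of positive level has a top slope, and that it is rational. The key step is a degree estimate for the normally ordered products used in \cite{CHKT}. Its proof adapts the specialization method of \cite{FS} and \cite{N1}. The top slope is an analogue of the depth of Moy and Prasad (\cite{MP}).

In Section 4, we split off the factor of top slope. The idea of separating the evaluation part of a current from its restricted part is due to Li (\cite{Li}), who applied it to the modules of \cite{CP1}. Here the finiteness needed for this separation must be deduced from irreducibility. We then obtain the main result (see Theorem \ref{thm:main}):
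\begin{quote}\itshape
The irreducible integrable restricted $\E_N$-modules of level $\ell$ are in bijection with the families $(P_{\mu,i})_{\mu\in\Q,\,i\in\Z/N\Z}$ of polynomials with constant term $1$ such that
\[\sum_{\mu,i}r(\mu)\deg P_{\mu,i}=\ell,\]
where $r(\mu)$ is the denominator of $\mu$.
\end{quote}
The module attached to a family is an explicit iterated tensor product.

We write $\N=\{0,1,\dots\}$ and $\delta(z)=\sum_{n\in\Z}z^n$. For a vector space $V$, we write $V((z_1,\dots,z_s))=V[[z_1,\dots,z_s]][z_1^{-1},\dots,z_s^{-1}]$. A series in $V[[z^{\pm1}]]$ is called \emph{truncated} if it lies in $V((z))$.

\section{Quantum toroidal algebras}
In this section, we fix our conventions and state the known results on which the paper rests.

\subsection{The algebra $\E_N$}
Set $I=\Z/N\Z$. For $i,j\in I$, set
\[
b_{ij}=2\delta_{i,j}-\delta_{i,j+1}-\delta_{i,j-1},\quad m_{ij}=\delta_{i,j+1}-\delta_{i,j-1},\quad
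g_{ij}(x)=\frac{q^{b_{ij}}-p^{-m_{ij}}x}{1-q^{b_{ij}}p^{-m_{ij}}x}\in\C[[x]].
\]

\begin{dfn}
The algebra $\E=\E_N$ is generated by $x^\pm_{i,n}$, $h_{i,r}$, $K_i^{\pm1}$ ($i\in I$, $n,r\in\Z$, $r\ne0$) and a central invertible element $C$. In terms of
\[
x_i^\pm(z)=\sum_nx^\pm_{i,n}z^{-n},\qquad
\phi_i^\pm(z)=K_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{r>0}h_{i,\pm r}z^{\mp r}\Big),
\]
its relations read
\begin{align*}
\mathrm{(Q1)}\ &[\phi_i^\pm(z),\phi_j^\pm(w)]=0,\\
\mathrm{(Q2)}\ &\phi_i^+(z)\phi_j^-(w)=g_{ij}(C^{-1}w/z)g_{ij}(Cw/z)^{-1}\phi_j^-(w)\phi_i^+(z),\\
\mathrm{(Q3)}\ &\phi_i^+(z)x_j^\pm(w)=g_{ij}(C^{(1\mp1)/2}w/z)^{\pm1}x_j^\pm(w)\phi_i^+(z),\\
\mathrm{(Q4)}\ &\phi_i^-(z)x_j^\pm(w)=g_{ji}(C^{-(1\pm1)/2}z/w)^{\mp1}x_j^\pm(w)\phi_i^-(z),\\
\mathrm{(Q5)}\ &[x_i^+(z),x_j^-(w)]=\frac{\delta_{i,j}}{q-q^{-1}}\big(\delta(Cw/z)\phi_i^+(z)-\delta(Cz/w)\phi_i^-(w)\big),\\
\mathrm{(Q6)}\ &(p^{m_{ij}}z-q^{\pm b_{ij}}w)x_i^\pm(z)x_j^\pm(w)=(q^{\pm b_{ij}}p^{m_{ij}}z-w)x_j^\pm(w)x_i^\pm(z),\\
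\mathrm{(Q7)}\ &[x_i^\pm(z),x_j^\pm(w)]=0\quad\text{if }b_{ij}=0,\\
&\mathrm{Sym}_{z_1,z_2}[x_i^\pm(z_1),[x_i^\pm(z_2),x_j^\pm(w)]_q]_{q^{-1}}=0\quad\text{if }b_{ij}=-1,
\end{align*}
where $[a,b]_t=ab-tba$.
\end{dfn}

These are the relations of \cite{CHKT} with $C=q^c$, after the argument of $\phi_i^\pm$ is rescaled by $C^{-1/2}$. The element $\kappa=\prod_iK_i$ is central.

Let $\E^\pm$ be the subalgebra generated by the $x^\pm_{i,n}$, and $\K$ the one generated by the $K_i^{\pm1}$ and $C^{\pm1}$. Let $\A$ (resp.\ $\A^-$) be generated by the $h_{i,r}$ with $r>0$ (resp.\ $r<0$), and set $\E^0=\A^-\K\A$. Then $\E=\E^+\E^0\E^-$, and $\E$ is generated by $\E^+$, $\E^-$ and $\K$. For $r,s>0$, we have $[h_{i,r},h_{j,-s}]\in\delta_{r,s}\C[C^{\pm1}]$ and
\begin{equation}\label{eq:hx}
[h_{i,r},x^+_{j,n}]=c_{ij}(r)x^+_{j,n+r},\qquad [h_{i,r},x^-_{j,n}]=-c_{ij}(r)C^rx^-_{j,n+r},
\end{equation}
where $c_{ij}(r)=p^{-rm_{ij}}(q^{rb_{ij}}-q^{-rb_{ij}})/r(q-q^{-1})$. Similar formulas hold for $h_{i,-r}$. We grade $\E$ by $\Z^2$, with
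\[
\deg x^\pm_{i,n}=(n,\pm\delta_{i,0}),\qquad\deg h_{i,r}=(r,0),\qquad\deg\K=(0,0).
\]

\subsection{Automorphisms}
Let $\xi$ be the automorphism of $\E$ with $x^\pm_{0,n}\mapsto x^\pm_{0,n\pm1}$ and $K_0\mapsto CK_0$ which fixes the other generators.

There are two standard homomorphisms $\mathsf v,\mathsf h:\Uq N\to\E$. The vertical one $\mathsf v$ sends the Drinfeld generators to nonzero multiples of the generators of $\E$ with $i\ne0$. The horizontal one $\mathsf h$ sends the Chevalley generators $e_i,f_i,K_i$ ($i\in I$) to $x^+_{i,0},x^-_{i,0},K_i$. Let $\sigma$ be the anti-automorphism of $\Uq N$ that fixes $e_i,f_i$ and inverts $K_i$. Let $\tau$ be the anti-automorphism given on Drinfeld generators by $x^\pm_{i,n}\mapsto x^\pm_{i,-n}$, $K_i\mapsto K_i^{-1}$ and $C\mapsto C$.

\begin{thm}[\cite{M1}; see also \cite{FJMM2}]
There is an automorphism $\theta$ of $\E$ such that $\theta\mathsf v=\mathsf h$ and $\theta\mathsf h=\mathsf v\tau\sigma$.
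\end{thm}

The images of $\mathsf v$ and $\mathsf h$ generate $\E$. Hence $\xi$ and $\theta$ transform degrees by
\begin{equation}\label{eq:deg}
\xi:(n,k)\mapsto(n+k,k),\qquad\theta:(n,k)\mapsto(-k,n).
\end{equation}
They transform the exponents of $C^n\kappa^k$ by the same rule.

For $j\in\Z/4\Z$, let $\cH_j^\pm\subset\E^\pm$ be generated by the $x^\pm_{i,n}$ specified in the table
\[
\begin{array}{c|cccc}
&j=0&j=1&j=2&j=3\\\hline
\cH_j^+&n\ge0&\text{all}&n\le0&i\ne0\\
\cH_j^-&n\ge0&i\ne0&n\le0&\text{all}
\end{array}
\]
and let $\cH_j$ be generated by $\cH_j^+$, $\cH_j^-$ and $\K$. The degrees of $\cH_0,\dots,\cH_3$ lie in the half-planes $n\ge0$, $k\ge0$, $n\le0$ and $k\le0$ respectively.

\begin{lem}\label{le:H}
One has $\theta(\cH_j)=\cH_{j+1}$.
\end{lem}
\begin{proof}
Let $U^{\ge}$ (resp.\ $U^{\le}$) be the subalgebra of $\Uq N$ generated by all Chevalley generators except $f_0$ (resp.\ $e_0$). By \cite{B}, it is also generated by the Cartan part and the $x^\pm_{i,n}$ with $n\ge0$ (resp.\ $n\le0$). So $\sigma$ preserves these two subalgebras and $\tau$ interchanges them. Hence $\theta$ cyclically permutes
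\[
\mathcal P_0=\mathsf v(U^\ge),\quad\mathcal P_1=\mathsf h(U^\ge),\quad\mathcal P_2=\mathsf v(U^\le),\quad\mathcal P_3=\mathsf h(U^\le).
\]
Taking commutators of $x^\pm_{0,0}$ with $h_{1,1}$ and $h_{1,-1}$, we see that $\cH_j$ is generated by $\mathcal P_{j-1}$, $\mathcal P_j$ and $\mathcal P_{j+1}$.
\end{proof}

For an automorphism $g$ and a module $V$, let $g^*V$ be the space $V$ on which $u$ acts as $g(u)$.

\subsection{Integrable restricted modules of level $\ell$}

\begin{dfn}
An $\E$-module $V$ is \emph{restricted} if $x_i^\pm(z)v$ is truncated for all $i\in I$ and $v\in V$. It is \emph{integrable} if $C$ and the $K_i$ are diagonalizable with eigenvalues in $q^\Z$, and every $x^\pm_{i,n}$ is locally nilpotent. It has \emph{level} $\ell$ if $C$ acts as $q^\ell$.
\end{dfn}

Since $\E$ has countable dimension, every endomorphism of an irreducible module is a scalar. In particular, $C$ and $\kappa$ act on such a module as scalars.

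\begin{lem}\label{le:twist}
Twisting by $\xi^{\pm1}$ or $\theta^{\pm1}$ preserves integrability.
\end{lem}
\begin{proof}
The case of $\xi$ is clear. For a left or right weight module over $\Uq m$, the following are equivalent:
\begin{enumerate}
\item[(i)] all $e_i$ and $f_i$ are locally nilpotent;
\item[(ii)] all $x^\pm_{i,n}$ are locally nilpotent;
\item[(iii)] $x^-_{1,1}$, $x^+_{1,-1}$ and all $x^\pm_{i,0}$ are locally nilpotent.
\end{enumerate}
Indeed, up to Cartan factors, each $x^\pm_{i,n}$ is a braid group conjugate of a Chevalley generator, and $e_0,f_0$ are conjugate to $x^-_{1,1},x^+_{1,-1}$ under the braid group of $\mathfrak{sl}_m$ (\cite{B}). The $i$-th braid automorphism is realized by a conjugation whenever $e_i$ and $f_i$ are locally nilpotent (\cite[Chapter 37]{Lu}).

Now $\sigma$ respects (i) and $\tau$ respects (ii). So $\theta^{\pm1}$ preserves the class of modules whose pullbacks along $\mathsf v$ and $\mathsf h$ are integrable. Every module in this class is integrable, by (iii)$\Rightarrow$(ii) for the copy of $\Uq3$ on the nodes $1$ and $0$.
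\end{proof}

Let $U_i\subset\E$ be the image of $\Uq2$ attached to the node $i$. Define $\Lambda_i(z)=\sum_{r\ge0}\Lambda_{i,r}z^{-r}$ by
\[
\Lambda_{i,0}=1,\qquad\phi_i^+(z)=K_i\Lambda_i(q^{-2}z)/\Lambda_i(z).
\]
The elements $\Lambda_{i,r}$ generate $\A$.

\begin{lem}\label{le:CP}
Let $v$ be a weight vector of an integrable $U_i$-module such that $x^-_{i,n}v=0$ for all $n\ge0$. Then $\Lambda_i(z)v$ is a polynomial in $z^{-1}$, and $x_i^+(z)\Lambda_i(z)v$ is truncated.
\end{lem}
\begin{proof}
The relations among the $x^+_{i,n}$, $C^nx^-_{i,n}$ and $h_{i,r}$ with $n\ge0$, $r>0$ do not involve $C$. So we may use \cite[Proposition 3.5]{CP2}, with the roles of $x^\pm$ and of $q^{\pm1}$ interchanged. It states that $(x^-_{i,0})^r(x^+_{i,1})^rv$ and $(x^-_{i,0})^{r-1}(x^+_{i,1})^rv$ are nonzero multiples of $\Lambda_{i,r}v$ and $\sum_{s<r}x^+_{i,r-s}\Lambda_{i,s}v$ respectively. Both vanish for large $r$.
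\end{proof}

\begin{lem}\label{le:sl2}
Let $V\ne0$ be integrable and restricted of level $\ell$. For each $i$, it is a direct sum of irreducible integrable highest weight $\Uq2$-modules over $U_i$. In particular, $\ell\ge0$, and $V$ is a sum of trivial modules if $\ell=0$. Moreover, each $v\in V$ is killed by all but finitely many monomials in the $h_{i,r}$ with $r>0$.
\end{lem}
\begin{proof}
Let $V'$ consist of the vectors killed by all sufficiently long words in the generators $e_0,e_1$ of $\Uq2$. By the complete reducibility theorem (\cite[\S6.2]{Lu}), the $U_i$-submodule $V'$ has the asserted form. (To adjoin a degree operator, view $V'$ as a quotient of $V'[t^{\pm1}]$.) As $(V/V')'=0$, it suffices to show that $V'\ne0$ for every nonzero integrable restricted $U_i$-module $V$.

Fix a sign. By (Q6), the algebra generated by the $x^\pm_{i,n}$, $n\ge0$, is spanned by the monomials with weakly increasing indices. By restrictedness and local nilpotence, all but finitely many of these kill a given vector. Thus some weight vector $v\ne0$ is killed by all $x^-_{i,n}$, $n\ge0$.

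Let $\A_i=\C[h_{i,r}\mid r>0]$. Both $\Lambda_i(z)v$ and $\phi_i^+(z)v$ are polynomials in $z^{-1}$, by Lemma \ref{le:CP} and (Q5). So modulo any prime ideal of $\A_i/\Ann(v)$, the polynomial $\Lambda_i(z)$ divides $\Lambda_i(q^{-2}z)$, which forces $\Lambda_i(z)=1$. Hence the augmentation ideal of $\A_i/\Ann(v)$ is nilpotent, and we may assume that it kills $v$. The previous paragraph, applied to $x^+$, now shows that the homogeneous elements of $U^\ge\subset\Uq2$ of large degree or large weight kill $v$. Therefore $v\in V'$.
\end{proof}

\section{Slopes of integrable restricted modules}
In this section, we bound the set of degrees in which $\E^\pm$ acts nontrivially on a vector, and we study these bounds under $\xi$ and $\theta$.

\subsection{A degree estimate}
Let $V$ be integrable and restricted of level $\ell$, and fix a sign. Let $f_{ij}(z,w)$ be $(z-q^{\pm2}w)/(z-w)$ if $i=j$, be $p^{m_{ij}}z-q^{\mp1}w$ if $b_{ij}=-1$, and be $1$ otherwise. We expand it in nonnegative powers of $w$, and set
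\[
X_{i_1,\dots,i_s}(z_1,\dots,z_s)=\prod_{a<b}f_{i_ai_b}(z_a,z_b)\cdot x^\pm_{i_1}(z_1)\cdots x^\pm_{i_s}(z_s).
\]
We call $i_a$ the \emph{color} of $z_a$. Colors $i,j$ are \emph{adjacent} if $b_{ij}=-1$.

\begin{lem}\label{le:X}
For $v\in V$, the series $X_{i_1,\dots,i_s}v$ has the following properties.
\begin{enumerate}
\item[(a)] It lies in $V((z_1,\dots,z_s))$. Permuting the pairs $(i_a,z_a)$ multiplies it by a nonzero constant, and it is symmetric in the variables of each color.
\item[(b)] For adjacent $i,j$, it vanishes when two variables of color $i$ and one of color $j$ are set equal to $y$, $q^2y$ and $qp^{m_{ij}}y$.
\item[(c)] It vanishes when $\ell+1$ variables of one color are set equal to $y,q^2y,\dots,q^{2\ell}y$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (a) and (b) are the standard translations of (Q6) and (Q7); see \cite{E} and \cite[Lemma 2.6, Proposition 2.7]{CHKT}. By (a), we may move the variables in (c) to the right, so we may assume that there are no others. Then (c) is the theorem of Ding and Miwa (\cite{DM}) on integrable highest weight $\Uq2$-modules of level $\ell$. It applies by Lemma \ref{le:sl2}.
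\end{proof}

For $\gamma\in\N^I$, let $\nu_v^\pm(\gamma)$ be the largest sum $n_1+\dots+n_s$ such that $x^\pm_{i_1,n_1}\cdots x^\pm_{i_s,n_s}v\ne0$, where each color $i$ occurs $\gamma_i$ times. By (a), it lies in $\Z\cup\{-\infty\}$. Write $\bd=(1,\dots,1)\in\N^I$. The next result says that finitely many of these numbers control all the others.

\begin{prp}\label{pr:est}
Let $v\in V$ and $\mu\in\Q$. If $\nu_v^\pm(a\bd)\le\mu a$ for $1\le a\le\ell$, then there is a constant $c$ such that
\[\nu_v^\pm(\gamma)\le\mu\gamma_0+c\qquad\text{for all }\gamma\in\N^I.\]
\end{prp}
\begin{proof}
Write $\nu=\nu_v^\pm$. Assume that $\nu(\gamma)>-\infty$, and let $X$ have $\gamma_i$ variables of color $i$. For a set $S$ of variables, let $\gamma_S\in\N^I$ count their colors, and let $e(S)$ be the number of unordered pairs in $S$ with adjacent colors. Let $\ord_S$ denote the lowest total degree of a series in the variables of $S$. Moving $S$ to the right, we get
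\begin{equation}\label{eq:ord}
\ord_S(Xv)\ge e(S)-\nu(\gamma_S).
\end{equation}
Equality holds when $S$ is the set of all variables, because the $f_{ij}$ are homogeneous and invertible as iterated Laurent series. Applying a suitable linear form on $V$ to the lowest homogeneous component of $Xv$, we obtain a homogeneous Laurent polynomial $F\ne0$. It satisfies \eqref{eq:ord} and has the symmetry and vanishing properties of Lemma \ref{le:X}.

We group the variables into strings $1,2,\dots$ as follows. At step $s$, set $a_s$ unused variables of one color $j_s$ equal to $y_s,q^2y_s,\dots,q^{2a_s-2}y_s$. Choose $(j_s,a_s)$ with $a_s$ as large as possible, subject to the result being nonzero. Then $\ell\ge a_1\ge a_2\ge\cdots$. Let $z$ be a variable still unused after step $s$.
\begin{itemize}
\item If $z$ has color $j_s$, then by maximality the result vanishes at $z=q^{-2}y_s$ and at $z=q^{2a_s}y_s$.
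\item If the color of $z$ is adjacent to $j_s$, then by (b) the result vanishes at $a_s-1$ distinct values $z\in\C^\times y_s$.
\end{itemize}
The corresponding linear factors are prime to those found at earlier steps, since each of the latter involves some $y_t$ with $t<s$. So the final specialization of $F$ has the form $\Pi G$, where $G\ne0$ is a Laurent polynomial and $\Pi$ is a product of factors $y_s-cy_t$ with $c\ne0$. The number of factors belonging to a pair $s<t$ is
\[
e(\{s,t\})+\langle s,t\rangle,\qquad\text{where}\quad\langle s,t\rangle=b_{j_sj_t}\min(a_s,a_t).
\]
Here we identify a set of strings with the set of their variables. Since $\ord_S$ is additive on products, every set $S$ of strings satisfies
\[
\ord_S(G)\ge-\nu(\gamma_S)-\sum_{s<t,\ s,t\in S}\langle s,t\rangle,
\]
with equality for the set of all strings. If the strings are partitioned into blocks $S$, then $\deg G\ge\sum_S\ord_S(G)$. Therefore
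\begin{equation}\label{eq:blocks}
\nu(\gamma)\le\sum_S\nu(\gamma_S)-\sum_{\substack{s<t\\\text{in different blocks}}}\langle s,t\rangle.
\end{equation}

Call a \emph{cycle} a set of $N$ strings of equal length, one of each color. Take as blocks a maximal collection of disjoint cycles, together with the remaining strings taken singly. Let $R$ be the set of remaining strings, and $\rho=|R|$. A cycle of strings of length $a$ contributes $\nu(a\bd)\le\mu a$ to the first sum in \eqref{eq:blocks}. It contributes nothing to the second, as $\sum_ib_{ij}=0$.

Let $\beta_a\in\N^I$ count the colors of the strings in $R$ of length at least $a$, and put $B(x)=\sum_i(x_i-x_{i+1})^2$. Then $\sum_{s,t\in R}\langle s,t\rangle=\sum_{a=1}^\ell B(\beta_a)$. Each $\beta_a-\beta_{a+1}$ has a zero coordinate, and one of these vectors has a coordinate at least $\rho/N\ell$. Hence $\sum_aB(\beta_a)\ge2\varepsilon\rho^2$, where $\varepsilon>0$ depends only on $N$ and $\ell$. There are only $N\ell$ kinds of single strings, so \eqref{eq:blocks} gives
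\[\nu(\gamma)\le\mu\gamma_0+c'\rho-\varepsilon\rho^2\]
with $c'$ independent of $\gamma$. The assertion follows.
\end{proof}

\subsection{The top slope}
Let $\lambda:\Z^2\to\Q$ be linear, and write $\lambda(u)=\lambda(\deg u)$ for homogeneous $u\in\E$. We will use the forms
\[\lambda_\mu(n,k)=n-\mu k\quad(\mu\in\Q),\qquad\lambda_\infty(n,k)=-k.\]

\begin{dfn}
A graded subspace $\mathcal S\subset\E$ is \emph{$\lambda$-bounded at} $v\in V$ if $v$ is killed by all homogeneous $u\in\mathcal S$ with $\lambda(u)$ sufficiently large. It is \emph{$\lambda$-bounded on} $V$ if this holds at every $v$.

For rational $\alpha\le\beta$, let $\Irr[\alpha,\beta]$ be the set of isomorphism classes of irreducible integrable modules on which $\cH_1$ is $\lambda_\beta$-bounded and $\cH_3$ is $\lambda_\alpha$-bounded.
\end{dfn}

The modules in $\Irr[\alpha,\beta]$ are restricted, and this set grows with the interval. Note also that if a subalgebra $\mathcal S$ is $\lambda$-bounded on $V\ne0$, then
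\[
V^{\mathcal S,\lambda}=\{v\in V\mid uv=0\text{ for all homogeneous }u\in\mathcal S\text{ with }\lambda(u)>0\}
\]
is nonzero. Indeed, for $v\ne0$ it contains any nonzero $uv$ with $\lambda(u)$ maximal.

\begin{lem}\label{le:glue}
Let $V$ be integrable and restricted of level $\ell$, and let $\mu\in\Q$. If $\cH_j^+$ and $\cH_j^-$ are $\lambda_\mu$-bounded on $V$, then so is $\cH_j$.
\end{lem}
\begin{proof}
Write $\lambda=\lambda_\mu$. The elements $h_{i,r}$ that arise from commutators of generators of $\cH_j$ normalize $\cH_j^\pm$. Hence $\cH_j$ is spanned by products $h'abh$ of monomials $h'\in\A^-\K$, $a\in\cH_j^-$, $b\in\cH_j^+$ and $h\in\A$. Here $\lambda(h')\le0\le\lambda(h)$. Moreover, $[a,b]$ is a combination of such products with shorter $a$.

Fix $v\in V$. By Lemma \ref{le:sl2}, there are constants $c^\pm$ such that $v$ is killed by all homogeneous $u\in\cH_j^\pm\A$ with $\lambda(u)>c^\pm$. It suffices to show that $abhv=0$ if $\lambda(abh)>c^++c^-$. This is clear if $\lambda(bh)>c^+$. Otherwise $\lambda(ah)\ge\lambda(a)>c^-$, so that $abhv=[a,b]hv$. This vanishes by induction on the length of $a$.
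\end{proof}

\begin{prp}\label{pr:top}
Let $V$ be an irreducible integrable restricted module of level $\ell$. Then $V\in\Irr[\alpha,\beta]$ for some $\alpha\le\beta$. If $\ell>0$, there is a smallest rational number $\mu$ such that $\cH_1$ is $\lambda_\mu$-bounded on $V$.
\end{prp}

We call this number the \emph{top slope} of $V$.

\begin{proof}
The vectors at which $\E^+$ is $\lambda_\mu$-bounded form a submodule. Indeed, their set is clearly stable under $\E^+$, $\K$ and $\A$. If $v$ belongs to it, then $\E^+\A$ is $\lambda_\mu$-bounded at $v$ by Lemma \ref{le:sl2}. Since $[\E^+,x^-_{i,n}]\subset\A^-\K\E^+\A$, the vector $x^-_{i,n}v$ belongs to it as well.

Next, $\cH_1^-$ is $\lambda_\mu$-bounded on $V$ for every $\mu$, by Proposition \ref{pr:est} with $\gamma_0=0$. So Proposition \ref{pr:est} and Lemma \ref{le:glue} yield the following criterion: $\cH_1$ is $\lambda_\mu$-bounded on $V$ as soon as
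\begin{equation}\label{eq:crit}
\text{some }v\ne0\text{ satisfies }\nu_v^+(a\bd)\le\mu a\text{ for }1\le a\le\ell.
\end{equation}
This holds for large $\mu$. The same argument for $\E^-$ and $\cH_3$ proves the first assertion.

Now let $\ell>0$, and let $\cH_1$ be $\lambda_\mu$-bounded. The space $V^{\cH_1,\lambda_\mu}$ is an integrable module for the algebra $U_q(\mathfrak{sl}_N)$ generated by the $x^\pm_{i,0}$ and $K_i^{\pm1}$ with $i\ne0$. Let $v$ be a highest weight vector in it. Then $\nu_v^+(a\bd)\le\lfloor\mu a\rfloor$, so \eqref{eq:crit} holds for
\[\mu'=\max_{1\le a\le\ell}\lfloor\mu a\rfloor/a\in\tfrac1{\ell!}\Z,\]
and $\mu'\le\mu$. It remains to bound $\mu$ from below. For an integer $m>\mu$, the vector $v$ is killed by $x^+_{0,m}$ and by the $x^+_{i,0}$ with $i\ne0$. By integrability, $C^mK_0$ and the $K_i$ with $i\neq0$ act on $v$ by nonnegative powers of $q$. If $\kappa$ acts as $q^{\ell'}$, this gives $m\ell+\ell'\ge0$. Hence $\mu\ge-1-\ell'/\ell$.
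\end{proof}

\subsection{Transformation of slopes}
For a rational $\mu\le0$, write $\mu^\vee=-1/\mu$, with $0^\vee=\infty$. By \eqref{eq:deg} and Lemma \ref{le:H},
\begin{equation}\label{eq:rot}
\cH_{j+1}\text{ is $\lambda_\mu$-bounded on }V\iff\cH_j\text{ is $\lambda_{\mu^\vee}$-bounded on }\theta^*V.
\end{equation}

\begin{prp}\label{pr:rot}
The functor $\xi^*$ gives a bijection $\Irr[\alpha,\beta]\to\Irr[\alpha-1,\beta-1]$. If $\beta<0$, then $\theta^*$ gives a bijection $\Irr[\alpha,\beta]\to\Irr[\alpha^\vee,\beta^\vee]$.
\end{prp}
\begin{proof}
Integrability is preserved by Lemma \ref{le:twist}. The first assertion holds because $\xi$ preserves $\cH_1$ and $\cH_3$.

Let $V\in\Irr[\alpha,\beta]$ with $\beta<0$. On $\cH_0^+$ we have $\lambda_\alpha\le(\alpha/\beta)\lambda_\beta$, and on $\cH_2^-$ we have $\lambda_\beta\le0$. So $\cH_0^\pm$ are $\lambda_\alpha$-bounded and $\cH_2^\pm$ are $\lambda_\beta$-bounded on $V$. Lemma \ref{le:glue} and \eqref{eq:rot} give $\theta^*V\in\Irr[\alpha^\vee,\beta^\vee]$.

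Conversely, let $\theta^*V\in\Irr[\alpha^\vee,\beta^\vee]$. On $\cH_0^-$ we have $\lambda_{\beta^\vee}\le(\beta^\vee/\alpha^\vee)\lambda_{\alpha^\vee}$, and on $\cH_2^+$ we have $\lambda_{\alpha^\vee}\le0$. By Lemma \ref{le:glue}, $\cH_0$ is $\lambda_{\beta^\vee}$-bounded and $\cH_2$ is $\lambda_{\alpha^\vee}$-bounded on $\theta^*V$. By \eqref{eq:rot}, $V\in\Irr[\alpha,\beta]$.
\end{proof}

\section{Classification of irreducible integrable restricted modules}
In this section, we prove a tensor product decomposition for certain modules that need not be restricted. Combining it with Section 3, we obtain the classification.

\subsection{Lowest weight modules and tensor products}
Let $\mathcal D$ be the set of tuples $\bP=(P_i)_{i\in I}$ of complex polynomials with constant term $1$, and put $|\bP|=\sum_i\deg P_i$. Let $\Psi_i^\pm(z)$ be the expansion in powers of $z^{\mp1}$ of
\[\Psi_i(z)=q^{-\deg P_i}P_i(q^2/z)/P_i(1/z).\]
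By \cite{M2} (see also \cite{H}; both use highest weights), there is an integrable module $L(\bP)$ of level $0$ with the following properties.
\begin{itemize}
\item It is generated by a vector $l_0$ with $x^-_{i,n}l_0=0$ and $\phi_i^\pm(z)l_0=\Psi_i^\pm(z)l_0$.
\item It is a direct sum of finite-dimensional spaces $L_\gamma$ ($\gamma\in\N^I$), where $L_0=\C l_0$ and $x^\pm_{i,n}$ changes $\gamma_i$ by $\pm1$.
\item Every vector killed by all $x^-_{i,n}$ lies in $\C l_0$.
\end{itemize}
For $|\bP|=0$ it is the trivial module $\C$. We call $\sum_i\gamma_i$ the \emph{height} of $L_\gamma$.

Let $\Bbbk\supset\C$ be an algebraically closed field. We add $\Bbbk$-valued characters of $\A$ by adding their values on the $h_{i,r}$. For $j\in I$, $a\in\Bbbk^\times$, and a tuple $\bP$ with coefficients in $\Bbbk$, define characters by
\[\eta_{j,a}(h_{i,r})=c_{ij}(r)a^r,\qquad\chi_\bP(\Lambda_i(z))=P_i(1/z).\]
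Write $\chi'>\chi$ if $\chi'-\chi$ is a nonempty sum of characters $\eta_{j,a}$.

\begin{lem}\label{le:energy}
\emph{(a)} The relation $\chi>\chi$ never holds.

\emph{(b)} Assume that $\Bbbk$ is algebraic over the fraction field of $\chi_\bP(\A)$. If $\chi'>\chi_\bP$, then $\ker\chi'\not\subset\ker\chi_\bP$.
\end{lem}
\begin{proof}
Choose a homomorphism $\omega:\Bbbk^\times\to\Q$ with $\omega(qp)\omega(qp^{-1})\ne0$. If $\chi(\Lambda_i(z))=\prod_u(1-u/z)^{n_{i,u}}$ is rational for all $i$, put $e(\chi)=\sum_{i,u}n_{i,u}\omega(u)^2$. Then $e$ is additive and $e(\chi_\bP)\ge0$. The character $\eta_{j,a}$ is given by
\[
\Lambda_j(z)\mapsto(1-a/z)^{-1}(1-q^{-2}a/z)^{-1},\qquad\Lambda_{j\pm1}(z)\mapsto1-q^{-1}p^{\mp1}a/z,
\]
and it sends the other $\Lambda_i(z)$ to $1$. Hence $e(\eta_{j,a})=2(\omega(p)^2-\omega(q)^2)$ is a nonzero constant. This proves (a).

Suppose that $\ker\chi'\subset\ker\chi_\bP$. Comparing transcendence degrees, which are finite, we see that the two kernels are equal. So $\chi'=s\chi_\bP$ for an automorphism $s$ of $\Bbbk$ over $\C$. Then $e(s^{n+1}\chi_\bP)-e(s^n\chi_\bP)$ is a nonzero number independent of $n\in\Z$. This is impossible, since $e(s^n\chi_\bP)\ge0$ for all $n\in\Z$.
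\end{proof}

Let $T$ be an integrable restricted module on which $C$ is a scalar. The Drinfeld coproduct (\cite{DI}) makes $L(\bP)\otimes T$ an $\E$-module with the same $C$, by
\begin{equation}\label{eq:cop}
\begin{aligned}
x_i^+(z)&\mapsto x_i^+(z)\otimes1+\phi_i^-(z)\otimes x_i^+(z),&\phi_i^+(z)&\mapsto\phi_i^+(z)\otimes\phi_i^+(z),\\
x_i^-(z)&\mapsto x_i^-(Cz)\otimes\phi_i^+(Cz)+1\otimes x_i^-(z),&\phi_i^-(z)&\mapsto\phi_i^-(z/C)\otimes\phi_i^-(z).
\end{aligned}
\end{equation}
All sums are finite on each vector, because $x_i^+(z)$ and $\phi_i^+(z)$ are truncated on $T$. Identify $T$ with $l_0\otimes T$, and let $\pi$ be the graded projection onto it. If bars denote the original operators of $T$, then on $T$ we have
\begin{equation}\label{eq:bar}
\begin{aligned}
\pi x_i^+(z)&=\Psi_i^-(z)\bar x_i^+(z),&\qquad\phi_i^+(z)&=\Psi_i^+(z)\bar\phi_i^+(z),\\
x_i^-(z)&=\bar x_i^-(z),&\phi_i^-(z)&=\Psi_i^-(z/C)\bar\phi_i^-(z).
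\end{aligned}
\end{equation}

\begin{prp}\label{pr:tensor}
Let $T$ be irreducible, integrable and restricted. Then $L(\bP)\otimes T$ is irreducible and integrable, and its isomorphism class determines $\bP$ and the isomorphism class of $T$.
\end{prp}
\begin{proof}
Write $L=L(\bP)$. For fixed $j$, $\gamma$ and sign, the operators $x^\pm_{j,n}|_{L_\gamma}$ ($n\in\Z$) span a finite-dimensional space. By \eqref{eq:hx}, the shift $n\mapsto n+1$ is a well-defined surjective, hence invertible, operator on it. So $x^\pm_{j,n}$ maps the generalized $\A$-eigenspace $L_\chi$ into $\sum_{a\ne0}L_{\chi\pm\eta_{j,a}}$. By Lemma \ref{le:energy}(a), $\chi_\bP$ is the smallest eigenvalue and $L_{\chi_\bP}=\C l_0$. By Lemma \ref{le:sl2}, the generalized eigenspaces of $L\otimes T$ are the spaces $L_\chi\otimes T$. This recovers $\bP$, and then \eqref{eq:bar} recovers $T$.

A submodule $S\ne0$ is the sum of its generalized eigenspaces. In the formulas \eqref{eq:cop} for $x_i^\pm(z)$, the first summand changes the eigenvalue and the second preserves it. So $S$ is stable under each summand. The operators $x_i^-(z)\otimes\phi_i^+(z)$ lower the height, so they all kill some nonzero vector of $S$. As $\phi_i^+(z)^{-1}$ is truncated on $T$, this vector is killed by all $x_i^-(z)\otimes1$, and it lies in $l_0\otimes T$. By \eqref{eq:bar}, $S$ contains $l_0\otimes T$. Applying $\E^+\otimes1$, we get $S=L\otimes T$.

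Filtering $L$ by height shows that $x^-_{i,n}$ is locally nilpotent. To treat $x^+_{i,n}$, let $L'$ be the sum of the $L_\gamma$ with prescribed $\gamma_j$ for $j\ne i$. It is finite-dimensional, because $L$ is integrable. So $L'\otimes T$ has a finite filtration whose quotients are copies of $T$, on which $x_i^+(z)$ acts as $f(z)\bar x_i^+(z)$ with $f\in\C[[z]]^\times$. By \eqref{eq:hx}, this series is conjugate to $f(0)\bar x_i^+(z)$ by an operator $\exp(\sum_{r>0}c_r\bar h_{i,r})$, which is defined by Lemma \ref{le:sl2}. Hence $x^+_{i,n}$ is locally nilpotent.
\end{proof}

\subsection{A factorization theorem}
We need the next lemma over a coefficient ring, because eigenvectors of $\A$ are not yet known to exist. For a module $M$ over a commutative ring $R$, call a series in $M[[z^{\pm1}]]$ \emph{almost truncated} if its product with some monic polynomial in $R[z]$ is truncated.

\begin{lem}\label{le:spec}
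Let $R$ be a commutative Noetherian $\C$-algebra, and $M$ an $R\otimes\E$-module on which $C$ acts as a complex number. Suppose that $M$ is generated by a vector $m_0$ on which $\A$ acts by $\chi:\A\to R$. Suppose also that for all $i$, the series $x_i^-(z)m_0$ is truncated, while $x_i^+(z)m_0$ and $\phi_i^+(z)m_0$ are almost truncated.
\begin{enumerate}
\item[(a)] Every vector of $M$ lies in an $\A$-stable finitely generated $R$-submodule.
\end{enumerate}
Assume further that $R$ is an algebraically closed field. Let $T=M_\chi$ be the generalized eigenspace, and $M_>=\sum_{\chi'>\chi}M_{\chi'}$.
\begin{enumerate}
\item[(b)] One has $M=T\oplus M_>$, $\E^0\E^-T\subset T$ and $\E^0\E^+M_>\subset M_>$.
\item[(c)] Let $\pi:M\to T$ be the projection, and $t\in T$. Then $x_i^-(z)t$ and $\pi x_i^+(z)t$ are truncated, and $(1-\pi)x_i^+(z)t$ is killed by a nonzero polynomial. Moreover, $h_{i,r}t=\chi(h_{i,r})t$ for all large $r$.
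\end{enumerate}
\end{lem}
\begin{proof}
We first show that the series $x_i^\pm(z)m$ and $\phi_i^+(z)m$ are almost truncated for every $m\in M$. Suppose that $m$ has this property, with a common monic polynomial $f$. Let $x(w)=\sum_nx_nw^{-n}$ be one of the $x_j^\pm(w)$, and let $y(z)$ be one of the $x_i^\pm(z)$ and $\phi_i^+(z)$. It suffices to show that $y(z)x_nm$ is almost truncated.

If $x$ and $y$ are $x$-currents of opposite signs, this follows from (Q5). Otherwise there is a relation
\[(z-aw)y(z)x(w)=(bz-cw)x(w)y(z)\qquad(a\ne0).\]
So each coefficient in $w$ of $(z-aw)f(z)y(z)x(w)m$ is truncated. Put $\tilde f(w)=w^ef(w)$, with $e$ so large that the coefficient of $w^{-n}$ in $\tilde f(w)x(w)m$ vanishes. Since $z-aw$ divides $\tilde f(z/a)-\tilde f(w)$, the series $\tilde f(z/a)f(z)y(z)x_nm$ is truncated, as required. The same argument with $f=1$ shows that the $x_i^-(z)$ are truncated on $\E^-m_0$.

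Let $S$ be an $\A$-stable finitely generated $R$-submodule, and fix $j$, $n_0$ and a sign. The map
\begin{equation}\label{eq:zeta}
R[\zeta]\otimes_RS\to M,\qquad\zeta^n\otimes s\mapsto x^\pm_{j,n_0+n}s
\end{equation}
factors through $R[\zeta]/(\zeta^ef)\otimes_RS$ for some $e$, with $f$ monic and independent of $n_0$. By \eqref{eq:hx}, the map is $\A$-linear if $h_{i,r}$ acts on its source as $h_{i,r}+c_{ij}(r)\zeta^r$ for the sign $+$, and as $h_{i,r}-c_{ij}(r)(C\zeta)^r$ for the sign $-$. Its image is thus again $\A$-stable and finitely generated. This proves (a).

Now let $R$ be an algebraically closed field, and $S\subset M_{\chi'}$. We may take $f(0)\ne0$. Decompose $R[\zeta]/(\zeta^ef)$ according to the roots of $\zeta^ef$. By \eqref{eq:zeta}, for $s\in S$ the series $x_j^\pm(z)s$ is a sum of two parts. The first is truncated and has coefficients in $M_{\chi'}$. The second is killed by $f(z)$ and has coefficients in $\sum_{a\ne0}M_{\chi'\pm\eta_{j,a}}$. The second part is zero if $x_j^\pm(z)s$ is truncated.

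It follows that $\E^-m_0\subset T$. Also $\E^0$ preserves each $M_{\chi'}$. As $M=R\,\E^+\E^0\E^-m_0$, Lemma \ref{le:energy}(a) now gives (b) and all of (c) except the last claim. Finally, $T$ is spanned by the vectors obtained from $m_0$ by applying operators $x^-_{j,n}$, $\pi x^+_{j,n}$, $h_{j,s}$ and elements of $\K$. On a given vector of $T$, each of these commutes with $h_{i,r}$ for large $r$. This proves the last claim.
\end{proof}

\begin{lem}\label{le:eigen}
Let $V$ be an irreducible integrable module containing a nonzero vector killed by all $x^-_{i,n}$ with $n\ge0$. Then $V$ contains such a vector on which $\A$ acts by $\chi_\bP$ for some $\bP\in\mathcal D$, and which satisfies the hypotheses of Lemma \ref{le:spec} with $R=\C$.
\end{lem}
\begin{proof}
Let $v\ne0$ be a weight vector killed by these operators. Every vector of $\A v$ has the same properties. By Lemma \ref{le:CP}, the algebra $\A/\Ann(v)$ is finitely generated. So we may assume that $\mathfrak p=\Ann(v)$ is prime. Put $R=\A/\mathfrak p$, and let $\chi:\A\to R$ be the projection. Then $\chi=\chi_\bP$ for a tuple $\bP$ with coefficients in $R$.

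Let $M$ be the space of all maps $R\to V$ of the form $a\mapsto uav$, with $u\in\E$. The algebra $\E$ acts on $M$ by composition, and $R$ acts by $(mb)(a)=m(ba)$. These actions commute, and $M$ is generated by $m_0:a\mapsto av$. By \eqref{eq:hx}, if the coefficients of $z^{-n}$ in $x_i^+(z)\Lambda_i(z)$ kill $v$ for all $n\ge n_0$, then they kill $\A v$. So by Lemma \ref{le:CP}, the pair $(M,m_0)$ satisfies the hypotheses of Lemma \ref{le:spec}. It remains to prove that $R=\C$, for then $M\cong V$. Suppose that $d=\dim R>0$.

We claim that $M$ is torsion-free over $R$. Otherwise, since $V$ is irreducible, there are $m\in M$ and $0\ne b\in R$ with $mb=0$ and $m(1)=v$. By Lemma \ref{le:spec}(a), $\A mR$ is a finite $R/bR$-module. So $\A$ acts on it through a commutative finite $R/bR$-algebra, in which any $d$ elements are algebraically dependent. But the kernel of this action is contained in $\mathfrak p$, which is a contradiction.

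Thus $M$ embeds in $M\otimes_R\Bbbk$, where $\Bbbk$ is an algebraic closure of the fraction field of $R$. Take $f\in R\setminus\C$. By the Jacobson density theorem, there is $m\in M$ with $m(1)=0$ and $m(f)=v$. Apply Lemma \ref{le:spec} to $M\otimes_R\Bbbk$. By Lemma \ref{le:energy}(b), some $g\in\A\setminus\mathfrak p$ kills the finitely many components of $m$ with eigenvalue $\chi'>\chi$. By Lemma \ref{le:spec}(c), there is an $r_0$ such that $m'=gm$ satisfies
\begin{equation}\label{eq:lin}
b\,m'(a)=m'(ba)\qquad\text{for all }a\in R\text{ and }b\in\A'=\C[h_{i,r}\mid r\ge r_0].
\end{equation}

The element $\chi(h_{i,r})$ is a nonzero complex multiple of the $r$-th power sum of the inverse roots of $P_i$. Hence an automorphism of $\Bbbk$ fixing $\chi(\A')$ permutes these roots, with multiplicities, and so fixes $R$. Thus $\chi(\A')$ and $R$ have the same fraction field. Choose $b,c\in\A'$ with $b\notin\mathfrak p$ and $bf=c$ in $R$. Then \eqref{eq:lin} gives
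\[bgv=b\,m'(f)=m'(c)=c\,m'(1)=0,\]
although $bg\notin\mathfrak p$. This contradiction shows that $R=\C$.
\end{proof}

\begin{prp}\label{pr:split}
Let $V$ be as in Lemma \ref{le:eigen}. Then $V\cong L(\bP)\otimes T$ for some $\bP\in\mathcal D$ and some irreducible integrable restricted module $T$.
\end{prp}
\begin{proof}
Lemmas \ref{le:eigen} and \ref{le:spec} give $\bP$, a decomposition $V=T\oplus V_>$ and a projection $\pi$. We now use \eqref{eq:bar} to \emph{define} operators $\bar x_i^\pm(z)$ and $\bar\phi_i^\pm(z)$ on $T$. By Lemma \ref{le:spec}(c), the series $\bar x_i^\pm(z)t$ are truncated. Also $\bar h_{i,r}=h_{i,r}-\chi_\bP(h_{i,r})$ for $r>0$. These operators are locally nilpotent and almost all of them kill a given $t$, so $\bar\phi_i^+(z)t$ is truncated.

The operators $x_i^-(z)$ act on the subspace $T$, and the $\pi x_i^+(z)$ give the action on the quotient $V/V_>$. So together with the $\phi_i^\pm(z)$, they satisfy all the relations except possibly (Q5). These relations survive multiplication by the scalar series in \eqref{eq:bar}. As for (Q5), for $t\in T$ we have
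\[
[\pi x_i^+(z),x_j^-(w)]t=[x_i^+(z),x_j^-(w)]t+\pi x_j^-(w)(1-\pi)x_i^+(z)t.
\]
Choose a nonzero polynomial $f(z)$ that kills the last term and for which $f\Psi_i$ is a polynomial. Multiplying by $f(z)$, we find that $f\Psi_i$ kills
\[
[\bar x_i^+(z),\bar x_j^-(w)]t-\frac{\delta_{i,j}}{q-q^{-1}}\big(\delta(Cw/z)\bar\phi_i^+(z)-\delta(Cz/w)\bar\phi_i^-(w)\big)t.
\]
Each coefficient in $w$ of this expression lies in $T((z))$, so the expression is zero. Hence $T$ is a restricted $\E$-module.

The coefficients of $x_i^-(z)$ and $\pi x_i^+(z)$ are locally nilpotent on $T$. As in the proof of Proposition \ref{pr:tensor}, $\bar x_i^+(z)$ is conjugate to a multiple of $\pi x_i^+(z)$. So $T$ is integrable. If $T'\ne0$ is a submodule of $T$, then $V=\E T'=\E^+T'$, whence $T=\pi V=T'$. So $T$ is irreducible.

Finally, let $D$ be the diagonal copy of $T$ in $V\oplus(L(\bP)\otimes T)$. Since \eqref{eq:bar} holds in both summands, we have $\E D=\E^+D$ and $(\pi\oplus\pi)\E D=D$. Thus $\E D$ is a proper submodule with nonzero projections to both summands. The summands are irreducible, so they are isomorphic.
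\end{proof}

\subsection{The main result}
We define automorphisms $g_\mu$ ($\mu\in\Q$) by induction on the denominator:
\[
g_0=\theta,\qquad g_\mu=\theta g_{-1/\mu}\quad(-1<\mu<0),\qquad g_{\mu+a}=\xi^ag_\mu\quad(a\in\Z).
\]
Write $\mu=d/r$ in lowest terms, with $r=r(\mu)>0$. By \eqref{eq:deg}, $g_\mu$ sends the degree $(1,0)$ to $(d,r)$. For an irreducible module $W$ such that $g_\mu^*W$ is integrable and restricted, set
\[
\bP*_\mu W=(g_\mu^{-1})^*\big(L(\bP)\otimes g_\mu^*W\big).
\]
We have $g_\mu^{-1}(C)\in C^\Z\kappa^{-r}$, and $\kappa$ acts on $L(\bP)$ as $q^{-|\bP|}$. Therefore
\begin{equation}\label{eq:level}
\mathrm{level}(\bP*_\mu W)=r(\mu)|\bP|+\mathrm{level}(W).
\end{equation}
Let $\Irr[\alpha,\mu)$ be the union of the sets $\Irr[\alpha,\beta]$ with $\alpha\le\beta<\mu$.

\begin{prp}\label{pr:step}
For rational numbers $\alpha<\mu$, the assignment $(\bP,W)\mapsto\bP*_\mu W$ is a well-defined bijection
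\[\mathcal D\times\Irr[\alpha,\mu)\to\Irr[\alpha,\mu].\]
\end{prp}
\begin{proof}
By Proposition \ref{pr:rot} and the recursive definition of $g_\mu$, we may assume that $\mu=0$.

Let $W\in\Irr[\alpha,0)$. By Proposition \ref{pr:rot}, $T=\theta^*W$ lies in some $\Irr[\alpha^\vee,\beta^\vee]$. By Proposition \ref{pr:tensor}, $L(\bP)\otimes T$ is irreducible and integrable, and our assignment is injective. To see that $\bP*_0W\in\Irr[\alpha,0]$, by \eqref{eq:rot} we must show that $\cH_0$ is $\lambda_\infty$-bounded and $\cH_2$ is $\lambda_{\alpha^\vee}$-bounded on $L(\bP)\otimes T$. We have
\[\cH_0=\cH_0^+\A\K\cH_0^-,\qquad\cH_2=\cH_2^+\A^-\K\cH_2^-,\]
and in each case the relevant form is nonpositive on the first three factors. So it suffices to treat $\cH_0^-$ and $\cH_2^-$.

Let $u\in\E^-$ be a monomial of degree $(n,k)$, let $l\in L(\bP)$ have height $e$, and let $t\in T$. By \eqref{eq:cop}, $u(l\otimes t)$ is a sum of terms $l'\otimes u't$. Here $u'\in\K\E^-\A$ is obtained from $u$ by replacing at most $e$ letters with coefficients of the $\phi_i^+(z)$. Its degree $(n',k')$ satisfies $k'\le k+e$. Moreover, $n'\ge0$ if $u\in\cH_0^-$, and $n'\ge n$ if $u\in\cH_2^-$. By Lemma \ref{le:sl2}, $\K\E^-\A$ is $\lambda_{\alpha^\vee}$-bounded at $t$. So there is a constant $c$, depending only on $t$, such that $u't\ne0$ implies $n'-\alpha^\vee k'\le c$. This bounds $-k$ from above in the first case, and $n-\alpha^\vee k$ in the second, as required.

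It remains to prove surjectivity. Let $V\in\Irr[\alpha,0]$ and $V'=\theta^*V$. By \eqref{eq:rot},
\begin{equation}\label{eq:Vprime}
\cH_0\text{ is $\lambda_\infty$-bounded and }\cH_2\text{ is $\lambda_{\alpha^\vee}$-bounded on }V'.
\end{equation}
The nonzero space $Z=(V')^{\cH_0,\lambda_\infty}$ is killed by the $x^-_{0,n}$ with $n\ge0$. It is stable under $\K$ and under the $x^\pm_{i,n}$ with $i\ne0$, $n\ge0$. By integrability, the eigenvalues of $K_0$ on $Z$ are nonpositive powers of $q$. As $\kappa$ is a scalar, the pairing of the $\mathfrak{sl}_N$-weights of $Z$ with the highest root is bounded below. The set of these weights is invariant under the Weyl group, so it is finite. A vector of minimal weight in $Z$ is killed by all $x^-_{i,n}$ with $n\ge0$. Hence Proposition \ref{pr:split} gives $V'\cong L(\bP)\otimes T$.

By \eqref{eq:bar}, $T$ is an $\E^-$-submodule of $V'$. So by \eqref{eq:Vprime}, $\cH_2^-$ is $\lambda_{\alpha^\vee}$-bounded on $T$, and hence so is $\cH_2$. By Proposition \ref{pr:top}, there is a rational $\beta\in[\alpha,0)$ such that $\E^+$ is $\lambda_{\beta^\vee}$-bounded on $T$. The algebra $\cH_0^-$ is bounded on $T$ both for $\lambda_\infty$, by \eqref{eq:Vprime}, and for some $\lambda_{\mu'}$ with $\mu'\in\Q$, by Proposition \ref{pr:top}. So it acts nontrivially on a given vector in only finitely many degrees. By Lemma \ref{le:glue}, $\cH_0$ is $\lambda_{\beta^\vee}$-bounded on $T$. Now \eqref{eq:rot} shows that $W=(\theta^{-1})^*T$ lies in $\Irr[\alpha,\beta]$, and $V\cong\bP*_0W$.
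\end{proof}

We can now state and prove the classification.

\begin{thm}\label{thm:main}
Let $s\ge0$, let $\mu_1>\dots>\mu_s$ be rational numbers, and let $\bP_1,\dots,\bP_s\in\mathcal D$ satisfy $|\bP_j|>0$. Then
\begin{equation}\label{eq:main}
\bP_1*_{\mu_1}\big(\bP_2*_{\mu_2}(\cdots(\bP_s*_{\mu_s}\C)\cdots)\big)
\end{equation}
is a well-defined irreducible integrable restricted $\E_N$-module of level $\sum_jr(\mu_j)|\bP_j|$. Conversely, every irreducible integrable restricted $\E_N$-module is isomorphic to exactly one module of this form.
\end{thm}
\begin{proof}
The trivial module lies in every $\Irr[\alpha,\beta]$. So the first assertion follows from Proposition \ref{pr:step}, with $\alpha<\mu_s$, and from \eqref{eq:level}.

If $|\bP|=0$, then $\bP*_\mu W=W$. Hence, in Proposition \ref{pr:step}, the pairs with $|\bP|>0$ correspond exactly to the modules of top slope $\mu$. In particular, for $s>0$ the module \eqref{eq:main} has top slope $\mu_1$. By the same proposition, it determines $\bP_1$ and the module in the outer brackets. Uniqueness follows by induction on $s$.

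Finally, let $V$ be irreducible, integrable and restricted of level $\ell$. If $\ell=0$, then $V=\C$ by Lemma \ref{le:sl2}. Otherwise $V$ has a top slope $\mu_1$ and lies in $\Irr[\alpha,\mu_1]$ for some $\alpha<\mu_1$, by Proposition \ref{pr:top}. So $V\cong\bP_1*_{\mu_1}W$ with $|\bP_1|>0$ and $W\in\Irr[\alpha,\mu_1)$. By \eqref{eq:level}, $W$ has smaller level, and we conclude by induction on $\ell$.
\end{proof}

Placing the vectors $|\bP_j|\,r(\mu_j)\,(1,\mu_j)$ end to end gives the Newton polygon of the module, whose width is the level. Equivalently, by factoring the polynomials, an irreducible module of level $\ell$ is given by a finite multiset of triples $(\mu,i,u)\in\Q\times I\times\C^\times$ with $\sum r(\mu)=\ell$. At level $1$ this is a single triple with $\mu\in\Z$. At level $2$ it is either an unordered pair of such triples, or a single triple with $\mu\in\frac12+\Z$.

\end{document}
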